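\documentclass[a4paper,aps,onecolumn,nofootinbib,amsmath,amssymb,amsfonts]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lagr}{\mathcal{L}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title{\textbf{Well-Posed and Causal Theories of Extended Electrodynamics in $f(R)$ Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the Lagrangians $f(\FF,\Box\FF,R)$, with $\FF=F_{\mu\nu}F^{\mu\nu}$ and a dynamical metric, whose Cauchy problem is well posed near a regular Einstein--Maxwell vacuum. Each Lagrangian defines a submanifold of three-dimensional anti-de Sitter space, and the theory is well posed if and only if this submanifold is null. Otherwise, on arbitrarily weak backgrounds with $\bm E\cdot\bm B\neq0$, the linearized equations admit no estimate with any finite loss of derivatives. We find all the null theories explicitly, prove their nonlinear local well-posedness, and determine those without superluminal propagation. The latter include polynomial models which contain $(\Box\FF)^2$ and propagate a graviton, a massless photon and one Klein--Gordon scalar. We also correct the field equations proposed for this class and show that it does not contain Bopp--Podolsky electrodynamics.
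\end{abstract}

\maketitle

\section{Introduction}

Maxwell's theory has been extended in two main directions, both first motivated by the self-energy of a point charge. The Lagrangian may be a nonlinear function of the field strength, as in the Born--Infeld model and the Pleba\'nski class \cite{BornInfeld,Plebanski}, or it may contain derivatives of the field strength, as in the Bopp--Podolsky model \cite{Bopp,Podolsky}. Higher derivatives usually bring instabilities. Gravity shows that there are exceptions, since the fourth-order equations of $f(R)$ theories describe only a graviton and an ordinary scalar \cite{Starobinsky,Wands}.

Bajardi, Benetti, Capozziello and Dib \cite{BBCD} recently combined these extensions in the action
\begin{equation}
S=\int\sqrt{-g}\,f(\FF,\Box\FF,R)\,d^4x,\qquad \FF=F_{\mu\nu}F^{\mu\nu},\qquad F=dA .
\label{action}
\end{equation}
They proposed field equations for it and examined two choices of $f$, with the aim of obtaining a gauge-invariant Klein--Gordon equation. Whether these theories have a consistent time evolution was not investigated.

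Related questions have been studied through the order of the equations and the number of degrees of freedom. Horndeski found the Einstein--Maxwell couplings with second-order equations \cite{Horndeski}. Coll\'eaux, Langlois and Noui argued that, in flat spacetime, Lagrangians quadratic in $\partial F$ always carry a ghost, and left open how the instability manifests itself \cite{CLN}. G\"umr\"uk\c{c}\"uo\u{g}lu and Namba produced ghost-free higher-order theories by an $F$-dependent redefinition of the metric \cite{GN}. The most systematic study with gravity is that of Coll\'eaux and Noui \cite{CN}, who classified several families of degenerate theories, not necessarily ghost-free. They allow general index contractions, but require the action to be linear in the curvature and quadratic in $DF$, which excludes $R^2$, $R\,\Box\FF$ and $(\Box\FF)^2$. Hyperbolicity conditions are known for first-order electromagnetic Lagrangians on a prescribed metric \cite{Abalos,Goulart}.

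In this work we solve the weak-field Cauchy problem for the class \eqref{action}, with arbitrary nonlinear dependence on the three arguments and with the gravitational backreaction included. We obtain a necessary and sufficient condition for well-posedness, find its general solution, and then do the same for causality. To our knowledge, neither classification has been given before. In particular, the aim of Ref.~\cite{BBCD} can be met in a modified form: there are causal theories, nonlinear in $\Box\FF$, with a Klein--Gordon mode, but this mode is a scalar.

The paper is arranged as follows. Sec.~\ref{HOT} recalls the standard models and shows the relevant instability in an example. In Sec.~\ref{EE} we derive the field equations and single out the null theories. Sec.~\ref{CP} treats well-posedness and causality, and Sec.~\ref{Conc} contains the conclusions.

We set $c=8\pi G=1$ and use the signature $(-,+,+,+)$. The derivative $D_\mu$ is the Levi-Civita one and $\Box=D^\mu D_\mu$. All functions are smooth.

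\section{Higher-Order Theories of Electromagnetism}\label{HOT}

In the Pleba\'nski class, a Lagrangian $\Lagr(\FF)$ gives the second-order equation $\partial_\mu(\Lagr_\FF F^{\mu\nu})=0$. The Bopp--Podolsky model gives a fourth-order one,
\begin{equation}
\Lagr=-\frac14\FF-\frac{1}{2m^2}\partial_\mu F^{\mu\nu}\partial^\rho F_{\rho\nu},\qquad (\Box-m^2)\,\partial_\mu F^{\mu\nu}=0 .
\label{BP}
\end{equation}
Its massive vector is a ghost, but its characteristics are the light cones.

The situation changes when the derivatives act on the invariant $\FF$. For a wave covector $k_\mu=(k_0,\bm k)$, let us define
\begin{equation}
q^\nu=k_\mu F^{\mu\nu},\qquad Q(k)=q_\nu q^\nu=(k_0\bm E-\bm k\times\bm B)^2-(\bm k\cdot\bm E)^2 ,
\label{Q}
\end{equation}
where $F^{0i}=E^i$ and $F^{ij}=\epsilon^{ijl}B_l$ in an orthonormal frame. Notice that $k\cdot q=0$. Suppose that $\bm E\cdot\bm B\neq0$, and take a real $\bm k\neq0$ orthogonal to $\bm E$. Then $\bm E\times(\bm k\times\bm B)=(\bm E\cdot\bm B)\bm k$, so that $Q=0$ has the two simple roots
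\begin{equation}
k_0=\frac{\bm E\cdot(\bm k\times\bm B)}{|\bm E|^2}\pm i\gamma,\qquad \gamma=\frac{|\bm E\cdot\bm B|}{|\bm E|^2}\,|\bm k|>0 .
\label{roots}
\end{equation}
Since $\bm E\cdot\bm B$ is invariant, such roots exist in every frame.

As an example, consider $\Lagr=-\frac14\FF+\frac{\kappa}{2}\FF\,\Box\FF$, whose equation is $\partial_\mu[(1-4\kappa\Box\FF)F^{\mu\nu}]=0$. Around constant fields $E$ and $B$ along the $z$ axis, the wave $\delta A_\nu=q_\nu e^{ik\cdot x}$ solves the linearized equation when $1+16\kappa Q=0$, that is
\begin{equation}
k_0^2=k_z^2-\frac{B^2}{E^2}\,(k_x^2+k_y^2)-\frac{1}{16\kappa E^2}.
\label{example}
\end{equation}
The growth rate is unbounded for either sign of $\kappa$, however small the fields are. We are going to determine exactly when the coupling to gravity removes this instability.

\section{Extended Electromagnetism}\label{EE}

We denote the arguments of $f$ by $(X,Y,R)$, so that $X=\FF$ and $Y=\Box\FF$ in the action, and we assume $f_R>0$.

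\subsection{The Field Equations and the Maxwell Equations}

At fixed metric, two integrations by parts give $\delta S=\int\sqrt{-g}\,\lambda\,\delta\FF\,d^4x$, where
\begin{equation}
\lambda=f_X+\Box f_Y,\qquad \delta\FF=4F^{\mu\nu}D_\mu\delta A_\nu .
\label{lambda}
\end{equation}
The same factor $\lambda$ multiplies the metric variation $\delta\FF=2F_{\mu\rho}F_\nu{}^\rho\delta g^{\mu\nu}$. The variation of the operator $\Box$ follows by varying the identity $\int\sqrt{-g}\,\psi\Box X=-\int\sqrt{-g}\,D\psi\cdot DX$ at fixed scalars $\psi$ and $X$. Adding the usual $f(R)$ terms, we obtain:

\medskip\noindent\textbf{Field Equations:}
\begin{equation}
f_RR_{\mu\nu}-\frac12g_{\mu\nu}f+(g_{\mu\nu}\Box-D_\mu D_\nu)f_R+2\lambda F_{\mu\rho}F_\nu{}^\rho-D_{(\mu}f_Y\,D_{\nu)}\FF+\frac12g_{\mu\nu}D_\rho(f_YD^\rho\FF)=0 .
\label{FE}
\end{equation}
\textbf{Maxwell Equations:}
\begin{equation}
dF=0,\qquad D_\mu(\lambda F^{\mu\nu})=0 .
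\label{ME}
\end{equation}
Symmetrization has unit weight. These equations differ from those of Ref.~\cite{BBCD}, where the Maxwell equation contains a term $f_Y\Box D_\mu F^{\mu\nu}$ and the model \eqref{BP} is recovered from $-\frac14\FF+\frac{1}{4m^2}\Box\FF$. Such a term cannot be present, because a constant multiple of $\Box\FF$ is a total derivative. No other smooth $f$ gives Eq.~\eqref{BP} either. On a background with $F=0$ and $\lambda\neq0$, Eq.~\eqref{ME} linearizes to $D_\mu(\lambda\,\delta F^{\mu\nu})=0$, which is of second order and describes two massless polarizations.

\subsection{The Einstein Frame}

Let $r\in\{0,1,2\}$ be the rank of the Hessian of $f$ with respect to $(Y,R)$. We call a point $(X,Y,R)$ \emph{regular} if $r$ is constant near it. Regular points form an open dense set, and we work near one of them. We use auxiliary scalars, as is customary in higher-order gravity \cite{Wands,NYM}, and a multiplier for $\FF$, as in Ref.~\cite{CLN}.

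The map
\begin{equation}
(X,Y,R)\longmapsto(X,\psi,\omega)=\left(X,\,f_Y,\,\sqrt{2f_R}\right)
\label{Legendre}
\end{equation}
has constant rank $1+r$. Locally its image is a submanifold $N$, with coordinates $\varphi=(X,z)$, where $z$ has $r$ components. The function $U=\frac12\omega^2R+\psi Y-f$ satisfies
\begin{equation}
dU=\omega R\,d\omega+Y\,d\psi-f_X\,dX ,
\label{dU}
\end{equation}
so it is constant on the fibres of the map and defines a function on $N$. Let us set
\begin{equation}
\Phi(z;X,Y,R)=\frac12\omega(X,z)^2R+\psi(X,z)\,Y-U(X,z).
\end{equation}
At the value $z=z(X,Y,R)$ given by Eq.~\eqref{Legendre} we have $\Phi=f$ and, by Eq.~\eqref{dU}, $\Phi_z=0$. Differentiating the last identity with respect to $(Y,R)$ shows that $\Phi_{zz}\,\partial z/\partial(Y,R)$ equals $-\partial_z(\psi,\omega^2/2)$, which has rank $r$. Hence $\Phi_{zz}$ is invertible, and $z(X,Y,R)$ is the only nearby solution of $\Phi_z=0$.

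We may therefore replace $f$ by $\Phi(z;X,\Box X,R)+\lambda(\FF-X)$, with independent fields $\lambda$, $z$ and $X$. Their three equations give, in this order, $X=\FF$, $z=z(X,\Box X,R)$ and $\lambda=f_X+\Box f_Y$. No differential equation is solved in this elimination. Thus the two systems are equivalent, and their linearizations are related by linear differential operators.

The rescaling $\tilde g_{\mu\nu}=\omega^2g_{\mu\nu}$ now gives, up to a boundary term,
\begin{equation}
S=\int\sqrt{-\tilde g}\left[\frac12\tilde R-\frac12\G_{ab}\,\tilde D\varphi^a\cdot\tilde D\varphi^b-V+\lambda(\tilde\FF-\chi)\right]d^4x,\qquad V=\frac{U}{\omega^4},\qquad\chi=\frac{X}{\omega^4}.
\label{EF}
\end{equation}
Tildes refer to $\tilde g$, which also raises the indices in this frame, and $\G$ is the restriction to $N$ of
\begin{equation}
\frac{6\,d\omega^2+2\,d\psi\,dX}{\omega^2}.
\label{AdS}
\end{equation}
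This is the metric of three-dimensional anti-de Sitter space in Poincar\'e coordinates.

\subsection{The Null Theories}

We say that $f$ has a \emph{regular vacuum} if the origin is a regular point and
\begin{equation}
f(0)=0,\qquad f_R(0)=\frac12,\qquad f_X(0)=-\frac14 .
\label{vacuum}
\end{equation}
By adding a total derivative we can set $f_Y(0)=0$. We call the theory \emph{null} if $\G$ is degenerate at every point of $N$ near the vacuum. For $r=2$ the set $N$ is open in anti-de Sitter space and $\G$ is nowhere degenerate, so two cases remain.

\subsubsection{The case $r=0$}

Here $\omega$ and $\psi$ depend only on $X$, and $\G$ vanishes exactly when $\psi'=-3\omega'^2$. In terms of $f$, the conditions are
\begin{equation}
f_{RR}=f_{RY}=f_{YY}=0,\qquad 3f_{RX}^2+2f_Rf_{XY}=0 ,
\label{cond0}
\end{equation}
and their general solution is
\begin{equation}
f=\frac12\omega(X)^2R-3Y\int_0^X\omega'(x)^2dx-U(X),
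\label{sol0}
\end{equation}
with $\omega(0)=1$, $U(0)=0$ and $U'(0)=1/4$. For $U=X/4$, these are the conformal models of Ref.~\cite{GN} whose conformal factor depends on $\FF$ alone.

\subsubsection{The case $r=1$}

At a point where $f_{RR}=0$, we have $f_{RY}=0$ and $f_{YY}\neq0$. Then $(X,\psi)$ are coordinates on $N$, $d\omega$ is proportional to $dX$ at that point, and $\G$ is nondegenerate. A null theory must therefore have $f_{RR}\neq0$, and $N$ is a graph $\psi(\omega,X)$ with
\begin{equation}
\omega^2\G=6\,d\omega^2+2\psi_\omega\,d\omega\,dX+2\psi_X\,dX^2 .
\end{equation}
This form is degenerate exactly when $\psi_\omega^2=12\psi_X$. Since $\psi_\omega=\omega f_{RY}/f_{RR}$ and $\psi_X=f_{XY}-f_{RY}f_{RX}/f_{RR}$, the conditions on $f$ are
\begin{equation}
f_{RR}\neq0,\qquad f_{RR}f_{YY}=f_{RY}^2,\qquad f_Rf_{RY}^2=6f_{RR}\,(f_{RR}f_{XY}-f_{RY}f_{RX}).
\label{cond1}
\end{equation}
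To solve them, put $b=-\psi_\omega/6$. Then $\psi_X=3b^2$, and equality of the mixed derivatives gives $b_X+b\,b_\omega=0$. Thus $b$ is constant on the lines $\omega=s+b(s)X$, along which $d\psi/dX=-3b^2$. We obtain
\begin{equation}
f=\mathop{\rm ext}_{s}\left\{\frac12\big[s+b(s)X\big]^2R-\left[6\int_1^sb(x)\,dx+3b(s)^2X\right]Y-U(s,X)\right\},
\label{sol1}
\end{equation}
where ext denotes the value at the stationary point near $s=1$. The conditions \eqref{vacuum} and $\Phi_{ss}\neq0$ read $U=U_s=0$, $U_X=1/4$ and $U_{ss}\neq0$ at $(s,X)=(1,0)$.

Conversely, any $b(s)$ and any such $U(s,X)$ define through Eq.~\eqref{sol1} a function with $r=1$ and $f_{RR}(0)=1/U_{ss}(1,0)$. Inserting $d\omega=(1+b'X)ds+b\,dX$ and $d\psi=-6b(1+b'X)ds-3b^2dX$ in Eq.~\eqref{AdS}, we find
\begin{equation}
\G=K\,ds^2,\qquad K=6\left[\frac{1+b'(s)X}{s+b(s)X}\right]^2 ,
\label{K}
\end{equation}
which is degenerate. Hence Eq.~\eqref{sol1} is the general null theory with $r=1$. The choice $b=0$ gives the theories $f(\FF,R)$ with $f_{RR}\neq0$.

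\section{The Cauchy Problem}\label{CP}

Let $(g,A)$ solve Eqs.~\eqref{FE} and \eqref{ME} near a point $p$ of a spacelike hypersurface $\Sigma$. Let $L$ be the linearization of these equations, acting on $u=(h,a)=(\delta g,\delta A)$. We use Gaussian normal coordinates $(t,\bm x)$ of $\Sigma$, centred and orthonormal at $p$, and set $\Omega_T=\{0\le t\le T,\ |\bm x|\le\rho\}$. We denote by $\|\cdot\|_{j,T}$ the supremum on $\Omega_T$ of all spacetime derivatives of order at most $j$.

The linearized problem is \emph{well posed at $p$} if there are positive $\rho$, $j$, $C$ and $T_0$ such that
\begin{equation}
|\delta F(T,\bm 0)|\le C\left(\|u\|_{j,0}+\|Lu\|_{j,T}\right)
\label{estimate}
\end{equation}
for all $0\le T\le T_0$ and all smooth $u$ with $h_{0\mu}=0$. This is a weak form of Hadamard's continuous dependence on data and sources, since it allows any finite loss of derivatives. The gauge condition only specifies the point and frame in which $\delta F$ is measured. It is reached from any $u$ by the gauge vector $\xi$ which solves
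\begin{equation}
\partial_t\xi^0=\frac12h_{00},\qquad g_{il}\,\partial_t\xi^l=\partial_i\xi^0-h_{0i},\qquad\xi|_\Sigma=0 .
\label{sync}
\end{equation}
Finally, a solution is \emph{$\eta$-weak at $p$} if the components at $p$ of $F$, $\Box\FF$, $R$, $\lambda+\frac14$ and of the gradients of $\FF$, $f_Y$, $f_R$ are all smaller than $\eta$ in absolute value.

\subsection{The case of nondegenerate $\G$}\label{ill}

Let us assume that at $p$ the point $(\FF,\Box\FF,R)$ is regular, $\G$ is nondegenerate, and $\lambda\,\bm E\cdot\bm B\neq0$. No smallness is required. We show that Eq.~\eqref{estimate} fails, by adapting the complex-phase method of Lax \cite{Lax} (see also Ref.~\cite{Mizohata}) to a gauge system of mixed order.

\subsubsection{The characteristic determinant}

The action \eqref{EF} yields
\begin{align}
&\tilde R_{\mu\nu}-\tfrac12\tilde g_{\mu\nu}\tilde R=\tilde T_{\mu\nu},\label{E1}\\
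&\tilde\Box\varphi^a+\Gamma^a_{bc}(\G)\,\tilde D\varphi^b\cdot\tilde D\varphi^c=\G^{ab}(\partial_bV+\lambda\,\partial_b\chi),\label{E2}\\
&\tilde D_\mu(\lambda F^{\mu\nu})=0,\label{E3}\\
&\tilde\FF=\chi(\varphi),\label{E4}
\end{align}
where $\tilde T_{\mu\nu}$ is algebraic in $\tilde g$, $\varphi$, $\partial\varphi$, $F$ and $\lambda$. We linearize in the variables $(\tilde h,\delta\varphi,a,\ell)$, with $\ell=\delta\lambda/\lambda$, and define
\begin{equation}
c_\nu=\tilde D^\mu\left(\tilde h_{\mu\nu}-\tfrac12\tilde g_{\mu\nu}\tilde h\right),\qquad c=\lambda\,\tilde D^\mu a_\mu .
\end{equation}
To fix the gauge, we add $-\tilde D_{(\mu}c_{\nu)}+\frac12\tilde g_{\mu\nu}\tilde D^\rho c_\rho$ to the left side of the linearized Eq.~\eqref{E1}, and $\tilde D^\nu c$ to that of Eq.~\eqref{E3}. After algebraic normalization, the system becomes
\begin{equation}
\tilde\Box\tilde h_{\mu\nu}\simeq0,\qquad\tilde\Box\,\delta\varphi^a\simeq0,\qquad\tilde\Box a^\nu+F^{\mu\nu}\partial_\mu\ell\simeq0,\qquad F^{\mu\nu}\partial_\mu a_\nu\simeq0 .
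\label{linear}
\end{equation}
In the first three equations, the omitted terms contain at most one derivative of $(\tilde h,\delta\varphi,a)$ and no derivative of $\ell$. In the last one, they contain only the undifferentiated $\tilde h$ and $\delta\varphi$.

Let us insert
\begin{equation}
\left(\epsilon^{-1}\tilde h,\ \epsilon^{-1}\delta\varphi,\ \epsilon^{-1}a,\ \ell\right)=e^{i\Theta/\epsilon}\,W
\label{ansatz}
\end{equation}
and multiply the first three equations by $\epsilon$. The result is $(P_0+\epsilon P_1+\epsilon^2P_2)W=0$. Here $P_0=P(d\Theta)$, the operator $P_1$ is $-i(\partial P/\partial k_\mu)\,\partial_\mu$ plus a matrix, and
\begin{equation}
P(k)=\begin{pmatrix}-k^2\,\mathbf 1_{11+r}&0&0\\0&-k^2\delta^\nu_\rho&iq^\nu\\0&iq_\rho&0\end{pmatrix},\qquad\det P=\pm(k^2)^{14+r}\,Q(k).
\label{symbol}
\end{equation}
The zeros of $Q$ are conformally invariant, so the roots \eqref{roots} survive the coupling to gravity. We fix at $p$ a root with ${\rm Im}\,k_0=-\gamma$. Since $\bm k$ is real and $k_0$ is not, $k^2\neq0$. Since the root is simple, $q\neq0$. Together with $k\cdot q=0$, this implies $k\wedge q\neq0$.

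\subsubsection{The growing perturbations}

We first work with formal power series in $(t,\bm x,\epsilon)$, replacing the background by its Taylor series at $p$. As the root is simple, $Q(d\Theta)=0$ can be solved for $\partial_t\Theta$. It therefore has a formal solution with
\begin{equation}
\Theta(0,\bm x)=\bm k\cdot\bm x+i|\bm x|^2,\qquad\partial_t\Theta(p)=k_0 .
\end{equation}
The series $k^2=(d\Theta)^2$ is invertible. By Eq.~\eqref{symbol}, the kernel of $P_0$ is spanned by $e=(0,0,iq/k^2,1)$, and $P_0W=Z$ is solvable exactly when $e^TZ=0$, with the vector index contracted by $\tilde g$.

Writing $W=\sum_n\epsilon^nW_n$, we must solve $P_0W_n=-P_1W_{n-1}-P_2W_{n-2}$. This fixes $W_n$ up to a term $\theta_ne$. The solvability condition at the next order, $e^T(P_1W_n+P_2W_{n-1})=0$, is a first-order equation for $\theta_n$, in which $\partial_t\theta_n$ has the coefficient
\begin{equation}
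-i\,e^T\frac{\partial P}{\partial k_0}\,e=\frac{i}{k^2}\frac{\partial Q}{\partial k_0}\neq0 .
\end{equation}
Hence all the $W_n$ can be found recursively, with $W_0=e$ on $\Sigma$.

Next we check that the gauge-fixing terms vanish. The divergence of the gauge-fixed Maxwell equation gives $\tilde\Box c=0$. Now $c$ is $e^{i\Theta/\epsilon}$ times a series in $\epsilon$, and to leading order $\tilde\Box$ multiplies its lowest coefficient by the invertible factor $-k^2/\epsilon^2$. Thus $c=0$, and the linearized Eqs.~\eqref{E2}--\eqref{E4} hold. By the Noether identity for diffeomorphisms, the linearized Eq.~\eqref{E1} is then divergence-free. Its gauge-fixed version gives $\tilde\Box c_\nu+\tilde R_\nu{}^\mu c_\mu=0$, so $c_\nu=0$ for the same reason.

Returning to $h=\delta(\omega^{-2}\tilde g)$, we have a formal solution of $Lu=0$, constraints included. The amplitudes of $h$ and $a$ are $O(\epsilon)$, while that of $\delta F$ at $p$ is $-k\wedge q/k^2+O(\epsilon)$.

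We now truncate the phase and the amplitudes of $(h,a)$ at total degree $M$. This gives a smooth perturbation $u_\epsilon$ with $Lu_\epsilon=\epsilon^{-d}e^{i\Theta/\epsilon}\varrho$, where $d$ is the order of $L$, and $\varrho$ is smooth in $(t,\bm x,\epsilon)$ and vanishes to order $M-d$ at the origin. The truncated phase obeys
\begin{equation}
{\rm Im}\,\Theta=|\bm x|^2-\gamma t+O(t^2+t|\bm x|)\ \ge\ \tfrac12|\bm x|^2-\gamma t-C't^2 .
\end{equation}
Given $\rho$ and $j\ge1$, we choose $T=(j/\gamma)\,\epsilon\ln(1/\epsilon)$. Then $T^2/\epsilon\to0$, and $|e^{i\Theta/\epsilon}|\le2\epsilon^{-j}e^{-|\bm x|^2/2\epsilon}$ on $\Omega_T$ for small $\epsilon$. Against this Gaussian, each factor $t$, $|\bm x|$ or $\epsilon$ in $\varrho$ contributes $O(\sqrt\epsilon)$. For $M$ large enough we obtain
\begin{equation}
\|Lu_\epsilon\|_{j,T}\to0,\qquad\|u_\epsilon\|_{j,0}=O(\epsilon^{1-j}),\qquad\epsilon^{j}\,|\delta F(T,\bm0)|\to\left|\frac{k\wedge q}{k^2}\right|>0 .
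\label{growth}
\end{equation}

It remains to impose $h_{0\mu}=0$, which leaves $Lu_\epsilon$ unchanged. By Eq.~\eqref{sync}, the derivatives of order $n$ of $\xi$ are $O(\epsilon^{2-n})$ on $\Sigma$ and $O(T^2\epsilon^{-n-j})$ on $\Omega_T$. Hence $\|u_\epsilon\|_{j,0}$ stays $O(\epsilon^{1-j})$, and $\delta F$ changes by $\pounds_\xi F=O(\epsilon^{1-j}\ln^2\epsilon)$. The relations \eqref{growth} still hold, and the real or the imaginary part of $u_\epsilon$ violates Eq.~\eqref{estimate}. We have proved:

\medskip\noindent\textbf{Theorem 1 (Ill-posedness).} \emph{Consider any smooth solution of Eqs.~\eqref{FE} and \eqref{ME}, and a point $p$ at which $(\FF,\Box\FF,R)$ is regular, $\G$ is nondegenerate and $\lambda\,\bm E\cdot\bm B\neq0$. Then the linearized problem is ill posed at $p$, for every spacelike hypersurface through $p$.}

\subsubsection{Existence of weak backgrounds}\label{back}

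Suppose that $f$ has a regular vacuum and is not null. Then there are points $\varphi_0\in N$, arbitrarily close to the vacuum, at which $\G$ is nondegenerate. We now construct weak solutions through them which satisfy the hypotheses of Theorem 1. Take $\varphi=\varphi(t)$ and
\begin{equation}
\tilde g=-dt^2+a_1^2(dx^2+dy^2)+a_3^2\,dz^2 ,
\label{Bianchi}
\end{equation}
with homogeneous fields $E,B>0$ along the $z$ axis. The equations $dF=0$, \eqref{E3} and \eqref{E4} state that $a_1^2B$ and $a_1^2\lambda E$ are constant and that $E^2=B^2-\chi/2$. They express $B$, $E$ and $\lambda$ smoothly in terms of $a_1$ and $\varphi$. Eq.~\eqref{E2} and the spatial Einstein equations then form a regular system of ordinary differential equations. The only constraint is $H_1^2+2H_1H_3=\tilde T_{00}$, with $H_i=\dot a_i/a_i$, and it is preserved by the Bianchi identity. We solve it initially by taking $H_1=|\tilde T_{00}|^{1/2}$ and either $H_3=0$ or $H_3=-H_1$.

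We choose $\varphi=\varphi_0$, $\dot\varphi=0$, and small $E,B>0$ with $2(B^2-E^2)=\chi(\varphi_0)$. The initial value of $\lambda$ requires care, because $\G^{-1}$ may be large. The vector $\zeta=\tilde\Box\varphi$ initially satisfies
\begin{equation}
\G(\zeta,\cdot)-\lambda\,d\chi=dV .
\label{zeta}
\end{equation}
At the vacuum $d\chi=dX$ and $dV=dX/4$, so $(\zeta,\lambda)=(0,-1/4)$ is a solution there.

Moreover, the left side of Eq.~\eqref{zeta} is surjective in $(\zeta,\lambda)$ at the vacuum. Otherwise some $n\neq0$ in the kernel of $\G$ would have $dX(n)=0$. Then $\G(n,n)=0$ would give $d\omega(n)=0$, so that $n\propto\partial_\psi$ and $\G(n,\cdot)\propto dX\neq0$, a contradiction. Hence Eq.~\eqref{zeta} has solutions which tend to $(0,-1/4)$ as $\varphi_0$ tends to the vacuum, and we use them to fix $\lambda$. At the initial time,
\begin{equation}
\Box\FF=\omega^2\,dX(\zeta),\qquad R=4\omega^2(V+\lambda\chi)+6\omega\,d\omega(\zeta),
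\end{equation}
and both tend to zero. For every $\eta>0$ we thus obtain an $\eta$-weak solution of the original equations to which Theorem 1 applies.

\subsection{The case of null theories}\label{well}

We treat $r=1$, since the case $r=0$ follows by deleting the field $s$. Near the vacuum, $(s,\chi)$ are coordinates on $N$. By Eq.~\eqref{K}, the action \eqref{EF} contains no derivative of $\chi$. The pair $(\chi,\lambda)$ can therefore be eliminated algebraically, and
\begin{equation}
S=\int\sqrt{-\tilde g}\left[\frac12\tilde R-\frac12K(s,\tilde\FF)\,(\tilde Ds)^2-V(s,\tilde\FF)\right]d^4x,\qquad\lambda=-\frac12K_\chi(\tilde Ds)^2-V_\chi .
\label{reduced}
\end{equation}
At the vacuum, $K=6$ and $V_\chi=1/4$.

Let $\Lagr$ be the matter Lagrangian density in Eq.~\eqref{reduced}, and set $v=(F_{0i},\partial_0s)$ and $w=(\frac12\epsilon_{iln}F_{ln},\partial_is)$. Then $\partial_0w=M^i\partial_iv$, where the constant matrices $M^i$ represent the curl and the gradient. With $\pi=(\bm\pi_A,\pi_s)=\Lagr_v$ and $\Ham=\pi\cdot v-\Lagr$, the evolution equations are
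\begin{equation}
\partial_0\pi=(M^i)^T\partial_i\Ham_w-(\bm0,\Ham_s),\qquad\partial_0w=M^i\partial_i\Ham_\pi,\qquad\partial_0s=\Ham_{\pi_s}.
\label{Hamilton}
\end{equation}
We expand the spatial derivatives and replace $\partial_is$ by the corresponding component $s_i$ of $w$. For $y=(\pi,w)$ this gives
\begin{equation}
\Ham_{yy}\,\partial_0y=\Ham_{yy}\begin{pmatrix}0&(M^i)^T\\M^i&0\end{pmatrix}\Ham_{yy}\,\partial_iy+J(y,s,\tilde g,\partial\tilde g),
\label{SH}
\end{equation}
with a smooth function $J$. This is the symmetrization of Friedrichs and Lax \cite{FL}. For $s=1$ and the Minkowski metric,
\begin{equation}
\Ham=\frac12\left(|\bm\pi_A|^2+|\bm B|^2\right)+\frac1{12}\pi_s^2+3\,s_is_i+O(|y|^4).
\end{equation}
Thus, when $F$, $s-1$ and $ds$ are small in a frame adapted to $\Sigma$, the Legendre transform is regular and $\Ham_{yy}$ is positive definite.

In a wave gauge with prescribed source functions, the Einstein equations form a symmetric hyperbolic system for $(\tilde g,\partial\tilde g)$ \cite{FM,Friedrich}. Their source is algebraic in $(y,s,\tilde g)$, so the coupled system is symmetric hyperbolic as well. For data in $H^n$ with $n>5/2$, such a system has a unique local solution, which depends continuously on the data and is smooth if the data are \cite{Kato}. Finite propagation speed makes this statement local in space.

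The constraints are preserved. First, $\partial_0(\partial_is-s_i)=\Ham_{\pi_ss}(\partial_is-s_i)$, so $s_i=\partial_is$ persists and Eq.~\eqref{Hamilton} is recovered. The time derivatives of $\bm B$ and $\bm\pi_A$ are then curls, so their divergences remain zero. All the matter equations therefore hold and $\tilde T_{\mu\nu}$ is conserved. The Bianchi identity then gives the usual homogeneous wave equation for the gauge condition, which propagates it together with the Einstein constraints. The fields $g=\omega^{-2}\tilde g$ and $A$ solve Eqs.~\eqref{FE} and \eqref{ME} as long as $(\FF,\Box\FF,R)$ stays near the origin.

The estimate \eqref{estimate} follows on every sufficiently weak background. We choose the source functions so that the Gaussian coordinates satisfy the wave gauge. Given $u$, we reach the linearized wave gauge by solving a wave equation for a vector $\xi$ with zero Cauchy data. The transformed perturbation solves a linear symmetric hyperbolic system, whose data and source are controlled by finitely many derivatives of $u$ on $\Sigma$ and of $Lu$. The energy inequality in a truncated cone and the Sobolev embedding bound its $C^2$ norm near the axis $\bm x=\bm0$, uniformly for small $T$. Since the original $u$ has $h_{0\mu}=0$, Eq.~\eqref{sync} recovers $-\xi$ from the transformed perturbation and bounds it in $C^1$. This bounds the original $\delta F$, and also $h$.

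Combining this with Secs.~\ref{EE} and \ref{ill}, we arrive at the main result.

\medskip\noindent\textbf{Theorem 2 (Classification).} \emph{Let $f$ have a regular vacuum. The following statements are equivalent.}
\begin{itemize}
\item[(a)] \emph{For some $\eta>0$, the linearized problem is well posed at every point at which a solution is $\eta$-weak.}
\item[(b)] \emph{The theory is null, that is, Eq.~\eqref{cond0} or Eq.~\eqref{cond1} holds near the origin.}
\item[(c)] \emph{Near the origin, and up to a constant multiple of $\Box\FF$, the Lagrangian has the form \eqref{sol0} or \eqref{sol1}.}
\end{itemize}
\emph{When they hold, the nonlinear Cauchy problem is locally well posed for weak fields, up to gauge transformations. The initial data are those of a metric, a Maxwell field and $r$ scalars, subject to the Einstein and Gauss constraints.}

\subsection{Causality and the Klein--Gordon Equation}

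We call a null theory \emph{causal} if sufficiently weak solutions have no timelike characteristic covector, that is, no superluminal wave front. This notion is the same for $g$ and $\tilde g$.

For timelike $k$, only the matter block can be characteristic. In the gauge $k\cdot a=0$, the amplitudes $(\delta s,a)$ of the equations derived from the action \eqref{reduced} satisfy
\begin{equation}
Kk^2\,\delta s+4K_\chi(k\cdot ds)\,q\cdot a=0,\qquad\lambda k^2a+\left[4\lambda_\chi\,q\cdot a-K_\chi(k\cdot ds)\,\delta s\right]q=0 .
\end{equation}
The second equation determines $a$ from $(\delta s,q\cdot a)$. Contracting it with $q$, we see that a nonzero solution exists exactly when
\begin{equation}
\Delta(k)\equiv Kk^2\left(\lambda k^2+4\lambda_\chi Q\right)+4K_\chi^2\,(k\cdot ds)^2\,Q=0 .
\label{Delta}
\end{equation}
Because $q$ is orthogonal to $k$, we have $Q\ge0$ for timelike or null $k$. If $F\neq0$, then $Q>0$ for all null $k$ outside the (at most two) principal null directions of $F$.

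Any $(s,\chi)$ close to the vacuum occurs in a weak solution with $F\neq0$ and $ds\neq0$. It suffices to evolve small homogeneous data of the form \eqref{Bianchi} with $\dot s\neq0$. On such a solution, $\Delta(dt)$ is close to $-3/2$. If $K_\chi\neq0$, then $\Delta>0$ at a generic null covector on the same half of the light cone, and $\Delta$ vanishes at a timelike covector between the two. Causality therefore requires $K_\chi=0$ near the vacuum.

In that case, and also for $r=0$, the timelike characteristics are the zeros of $V_\chi k^2+4V_{\chi\chi}Q$. There are none if $V_{\chi\chi}\le0$, while the same interpolation produces one if $V_{\chi\chi}>0$.

By Eq.~\eqref{K}, the condition $K_\chi=0$ is equivalent to $sb'=b$, that is, $b=\beta s$ with constant $\beta$. The braces in Eq.~\eqref{sol1} become $\frac12s^2\RR+3\beta Y-U$, where
\begin{equation}
\RR=(1+\beta\FF)^2R-6\beta(1+\beta\FF)\,\Box\FF .
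\label{calR}
\end{equation}
The extremum over $s$ is now an ordinary Legendre transform in the variable $s^2/2$, and we obtain:

\medskip\noindent\textbf{Theorem 3 (Causality).} \emph{A null theory with $r=0$ is causal if and only if $V_{\chi\chi}\le0$ near the vacuum. A null theory with $r=1$ is causal if and only if $V(s,\chi)$ satisfies the same inequality and, up to a constant multiple of $\Box\FF$,}
\begin{equation}
f=\mathcal F(\FF,\RR),\qquad\mathcal F_{\RR\RR}\neq0,
\label{causal}
\end{equation}
\emph{for some constant $\beta$.}

\medskip
The inequality is the known convexity condition of nonlinear electrodynamics \cite{Shabad,Schellstede}, here imposed in the Einstein frame. The new restriction is that the free function $b(s)$ reduces to one constant.

In the theories \eqref{causal}, $K=6/s^2$ and $s^2=2\mathcal F_\RR$. The gauge-invariant scalar $\sigma=\sqrt6\ln s$ obeys the exact Klein--Gordon equation
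\begin{equation}
\tilde\Box\sigma=\partial_\sigma V(\sigma,\tilde\FF),\qquad V(\sigma,0)=\frac12m^2\sigma^2+O(\sigma^3),\qquad m^2=\frac{1}{6f_{RR}(0)} .
\label{KG}
\end{equation}
The tensor $\tilde T_{\mu\nu}$ is the sum of that of a massless scalar, $4V_\chi$ times that of Maxwell, and $-(V-\chi V_\chi)\tilde g_{\mu\nu}$. In a causal theory with $m^2>0$, concavity gives $V-\chi V_\chi\ge V(\sigma,0)\ge0$ near the vacuum. Hence the dominant energy condition holds there in the Einstein frame.

A polynomial example is
\begin{equation}
f=\frac12\RR+\frac{\RR^2}{12m^2}-\frac14\FF+\alpha\FF^2,\qquad\alpha>0,\quad m^2>0 .
\label{model}
\end{equation}
It contains the term $3\beta^2(\Box\FF)^2/m^2$, and for $F=0$ it reduces to the Starobinsky model \cite{Starobinsky}. Here $U=\frac34m^2(s^2-1)^2+\frac14X-\alpha X^2$, so $V_{\chi\chi}=-2\alpha$ at the vacuum. For every $\beta$, this model is well posed and causal at weak fields, and it satisfies the dominant energy condition in the Einstein frame.

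\subsection{The Flat Spacetime Limit}

The dynamics of the metric is essential, as observed in Ref.~\cite{GN} for the conformal models. On a fixed Minkowski metric, the first two equations in \eqref{linear} are replaced by the linearization of Eq.~\eqref{lambda},
\begin{equation}
\Box(f_{YY}\Box\,\delta X+f_{XY}\delta X)+f_{XY}\Box\,\delta X+f_{XX}\delta X=\lambda\ell .
\end{equation}
Where $f_{YY}\neq0$, this equation has order $n=4$ and principal part $f_{YY}\Box^2$. Where $f_{YY}$ vanishes identically and $f_{XY}\neq0$, it has order $n=2$ and principal part $2f_{XY}\Box$. We multiply it by $\epsilon^{n-1}$ and use the ansatz \eqref{ansatz} with $\delta\varphi=\delta X$. The first block of the symbol \eqref{symbol} becomes a nonzero multiple of $(k^2)^{n/2}$, and the Maxwell block is unchanged. The construction of Sec.~\ref{ill} then proves ill-posedness wherever $\lambda\,\bm E\cdot\bm B\neq0$.

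Such backgrounds exist. For homogeneous parallel fields, the equation $\lambda\sqrt{B^2-X/2}={\rm const}\neq0$ is a regular ordinary differential equation for $X(t)$. Hence a flat theory $f(\FF,\Box\FF)$ can be well posed only if $f_{YY}=f_{XY}=0$, which is the Pleba\'nski case up to a total derivative.

\section{Discussion and Conclusions}\label{Conc}

We have determined which theories $f(\FF,\Box\FF,R)$ with a regular vacuum are well posed at weak fields, and which of these are causal. When $\G$ is nondegenerate, the invariant $\tilde\FF$ is fixed by scalars which obey their own wave equations. The Maxwell field must then satisfy a pointwise constraint, and the corresponding multiplier has the complex characteristics \eqref{roots}. When $N$ is null, the higher derivatives are absorbed by the conformal factor of the metric. Such redefinitions are a known way to construct degenerate theories \cite{ZGB,GN,CN}. Theorem 2 shows that, in the present class, they are the only way to obtain a well-posed one.

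The criterion is easy to apply. A minimally coupled Lagrangian $f_1(R)+f_2(\FF,\Box\FF)$ is null only if $\Box\FF$ enters as a total derivative. This covers the separable models of Ref.~\cite{BBCD}. In the model $\frac12R+\alpha R^2-\frac14\FF+\beta\Box\FF$, of the type suggested there for black holes, $\beta$ drops out of Eqs.~\eqref{FE} and \eqref{ME}. The Reissner--Nordstr\"om metric, which has $R=0$, remains an exact solution with its usual singularity and temperature.

The criterion also applies without $\Box\FF$. The coupling $\frac12R-\frac14\FF+\kappa R\FF$ is known to have higher-order equations \cite{EPU}. It violates Eq.~\eqref{cond0} and is ill posed for every $\kappa\neq0$. After any nonzero $R^2$ term is added, it satisfies Eq.~\eqref{cond1} and becomes well posed at weak fields.

Let us state the limits of these results. Theorems 2 and 3 are local in field space and assume constant rank at the vacuum, which excludes cases such as $R+R^3$. Theorem 1 holds at any field strength, but it concerns the linearized equations. We have worked in the metric formalism and, as in Ref.~\cite{BBCD}, have treated the action as an exact classical theory. Its perturbative use as an effective field theory is not excluded, since Eq.~\eqref{example} shows that the instability may lie above the cutoff.

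Within these limits, the causal theories with a massive mode are those of Eq.~\eqref{causal} with $V_{\chi\chi}\le0$. Their photon is massless, so bounds on the photon mass do not constrain the parameter $m$. Their observable effects should be sought in the scalar $\sigma$, in its coupling to $\FF$, and in the $\FF$-dependent factor which relates the two frames. The model \eqref{model} is a simple starting point for studying these effects near charged compact objects and in the early universe.

\end{document}
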